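# Langevin equation from nonlinear Hamiltonian baths at positive and negative temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Langevin equation for a heavy rotator with a general kinetic energy $K$ from the deterministic dynamics of a nonlinear chain. For both signs of the inverse temperature $\beta$, the limit has additive noise and viscous drift $-\beta DK'$, as proposed by Baldovin, Puglisi and Vulpiani on phenomenological and numerical grounds. The interaction inside the bath has arbitrary strength, and neither ergodicity nor decay of correlations is assumed. We first treat the classical XXZ chain in a Gaussian random field and the ordinary chain of rotators, proving that the equilibrium correlation of the force decays exponentially in time and has a strictly positive spectrum. The Green–Kubo coefficient $D$ is therefore finite and nonzero. We then prove convergence of the trajectories in a joint limit of large mass and large bath. The rotator chain with bounded kinetic energy is also covered, provided that its maximal velocity diverges in this limit.

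## 1. Introduction

The Langevin equation (LE) replaces the many variables of a thermal bath with two forces, a friction and a white noise [1]. It is used throughout statistical physics, yet it has been deduced from mechanics only for a short list of baths.

One class consists of harmonic systems, whose motion can be solved explicitly [2–4]. Another consists of gases whose particles do not interact among themselves [5,6]; a recent result of this kind is the linear Landau limit for a tagged particle in dimension $d\ge4$ [7]. Collisions within the gas have been included in the low density limit [8]. One can also exploit the strong chaos of a dispersing billiard [9]. A nonlinear lattice belongs to none of these classes.

The problem is especially interesting when the energy is bounded, so that the temperature can be negative [10,11]. Baldovin, Puglisi and Vulpiani [12] argued that a slow particle with kinetic energy $K$ should then feel the drift $-\beta DK'$, where $D$ is the diffusion coefficient of its momentum. They assumed a Markovian equation with additive noise, imposed consistency with equilibrium, and tested the outcome numerically, in particular on the chain of Ref. [13]. With Prados, they later obtained such an equation from a truncated Chapman–Enskog expansion [14]. That bath is made of independent spins with Glauber dynamics, so randomness and relaxation are built into the microscopic rules.

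It has long been understood that a bath acting through many weak links has Gaussian fluctuations and responds linearly [15,16]; for rigorous results on lattices see [17]. This principle gives an equation with memory. To reach a LE one must still show that the correlation of the force has a finite, nonzero time integral. For nonlinear chains, such information usually comes from simulations or fluctuating hydrodynamics [18,19].

This paper has two goals: a) to prove exponential decay of the force correlation, and positivity of its spectrum, for two nonlinear chains at any interaction strength; b) to deduce the LE of Ref. [12] from Hamilton's equations, for both signs of $\beta$. We know of no earlier rigorous derivation with a deterministic nonlinear chain as the bath.

Section 2 presents the models and the results. Section 3 deals with the correlations of the isolated bath. In Section 4 we derive the LE and discuss the limits of the derivation. Section 5 contains concluding remarks, and the Appendix proves the auxiliary estimates.

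## 2. General setting

### 2.1 Models

A heavy rotator $(Q,P)$, the probe, interacts with a ring of $N$ sites:

$$
H=K\!\left(\frac{P}{\sqrt M}\right)+U(Q)+H_N-\varepsilon\,\mathrm{Re}\left(e^{-iQ}\Psi\right),\qquad \varepsilon=\frac{\lambda M^{1/4}}{\sqrt N},\tag{1}
$$

$$
H_N=\sum_{j=1}^N\left[\tilde K_j(x_j)+\tilde V(x_j,x_{j+1})\right],\qquad \Psi=\sum_{j=1}^N\psi_j,\qquad x_{N+1}\equiv x_1.\tag{2}
$$

Here $\lambda>0$ is fixed, and $\psi_j=\psi(x_j)$ is a complex observable with $|\psi_j|\le1$. We consider three baths.

**(i) Spins in a random field.** The variable $x_j=\mathbf S_j$ is a unit vector, with Poisson brackets $\{S^x,S^y\}=S^z$ and cyclic permutations. We take $\psi_j=S_j^x+iS_j^y$ and

$$
\tilde K_j=h_jS^z_j,\qquad \tilde V=-J\left(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}\right)-J_zS^z_jS^z_{j+1}.
$$

The couplings $J,J_z$ are arbitrary. The static fields $h_1,h_2,\dots$ are independent centered Gaussians of variance $\sigma^2>0$. The phase space is compact, and $\beta$ is any real number.

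**(ii) Ordinary rotators.** Now $x_j=(q_j,p_j)$, $\psi_j=e^{iq_j}$ and

$$
\tilde K_j=p_j^2/2,\qquad \tilde V=k\,[1-\cos(q_{j+1}-q_j)],
$$

with $k$ real and $\beta>0$. The interaction with the probe is $-\varepsilon\sum_j\cos(Q-q_j)$.

**(iii) Rotators with bounded kinetic energy** [12,13]. This is chain (ii) with $\tilde K_j=c^2[1-\cos(p_j/c)]$, where $c\ge1$ and $p_j$ is defined modulo $2\pi c$. Here $\beta\ne0$ can have either sign.

The functions $K$ and $U$ are of class $C^2$, $U$ is $2\pi$-periodic, and

$$
\beta\,YK'(Y)\ge-\mathrm{const}\,(1+Y^2).\tag{3}
$$

This condition prevents explosion of the limiting equation. It allows $K=1-\cos Y$ and $K=Y^2/2$ at every $\beta$, and $K=Y^4/4$ at $\beta\ge0$. In the quadratic case $M$ is the usual mass.

### 2.2 Langevin description

Let $\phi_t$ be the flow of the isolated bath, and write $F_t=F\circ\phi_t$. We denote by $\langle\cdot\rangle$ the canonical average with weight $e^{-\beta H_N}$, and by $\mathbb E$ the average over the fields, which is absent for rotators. Define

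$$
G_N(t)=\frac{\langle\Psi_t\bar\Psi\rangle}{2N},\qquad C_N(t)=\mathbb E\,G_N(t),\qquad C(t)=\lim_{N\to\infty}C_N(t).\tag{4}
$$

The limit exists by Appendix A.3.

The global rotation $\psi_j\to e^{i\alpha}\psi_j$ is canonical and preserves $H_N$. Hence $\psi_{j,t}$, $\Psi_t\Psi$ and $\{\Psi_t,\Psi\}$ have zero average. The map $(q,p)\to(-q,-p)$ exchanges $\Psi$ and $\bar\Psi$, as does a half turn of the spins about the $x$ axis combined with $h\to-h$. These symmetries make $C_N$ real. By stationarity it is also even and positive definite.

**Theorem 1.** *For chains (i) and (ii) there are $A,\gamma>0$ such that, for all real $t$ and $\omega$,*

$$
|C(t)|\le Ae^{-\gamma|t|},\qquad \hat C(\omega)=\int_{-\infty}^{\infty}C(t)e^{-i\omega t}\,dt>0.\tag{5}
$$

The probe moves on times of order $\sqrt M$, so we introduce the slow variables

$$
X(\tau)=Q(\sqrt M\tau),\qquad Y(\tau)=\frac{P(\sqrt M\tau)}{\sqrt M}.\tag{6}
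$$

Their initial values $(X_0,Y_0)$ are fixed. The initial state of the bath is drawn from its canonical distribution, and the subsequent evolution is generated by (1).

**Theorem 2.** *Let $N\to\infty$ and $M=M(N)\to\infty$ with $\sqrt M/\log N\to0$. For chain (iii), let also $c=c(N)\to\infty$ with $\sqrt M/\log c\to0$. Then, for every $\mathcal T>0$, the process $(X,Y)$ converges in law, in the uniform topology on $[0,\mathcal T]$, to the solution of*

$$
dX=K'(Y)\,d\tau,\qquad dY=-\left[U'(X)+\beta DK'(Y)\right]d\tau+\sqrt{2D}\,dW,\tag{7}
$$

*where $W$ is a standard Wiener process and*

$$
D=\lambda^2\int_0^\infty C(t)\,dt,\qquad 0<D<\infty.\tag{8}
$$

*For chain (i) this holds for almost every sequence of fields. For chain (iii), $C$ in (8) is the correlation of chain (ii) at inverse temperature $|\beta|$ and coupling $k\,\mathrm{sgn}\,\beta$.*

### 2.3 Discussion

Equation (7) is the LE of Ref. [12]. The Markov property, the additive character of the noise and the Einstein relation are now consequences of the dynamics. Since $D>0$, the viscosity $\beta D$ has exactly the sign of $\beta$.

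The reason behind Theorem 1 is simple. Up to time $t$, a site is influenced by $L\sim t$ others. The mean momentum, or mean field, of this region has fluctuations of order $L^{-1/2}$, and it rotates the region rigidly whatever the internal motion may be. The accumulated phase has variance $t^2/L\sim t$, which suggests exponential dephasing.

The proof below is a dynamical analogue of the complex translation of McBryan and Spencer [20]. A simultaneous shift of all the random fields also underlies Wegner's bounds on the density of states [21].

## 3. Correlations of the isolated bath

From now on $A$, $v$ and $\kappa$ are positive constants independent of the length of the ring, of the realization of the fields and of $c$. The value of $A$ may change from line to line.

We need two estimates for a ring of any length $L\ge3$, both proved in the Appendix. The first expresses the finite speed of propagation and holds for all three chains:

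$$
|C_L(t)-C(t)|\le Ae^{v|t|-\kappa L}.\tag{9}
$$

The second concerns the magnetization $\mathcal S=\sum_jS_j^z$ of chain (i). There is $z_0>0$, independent of $L$ and of the fields, such that for complex $|z|\le z_0$ the function $\langle e^{z\mathcal S}\rangle$ has no zeros and

$$
\left|\log\langle e^{z\mathcal S}\rangle-z\langle\mathcal S\rangle\right|\le AL|z|^2.\tag{10}
$$

Let $\Theta_a$ add the number $a$ to every $h_j$ in chain (i), or to every $p_j$ in chain (ii). Then

$$
\Psi_t\circ\Theta_a=e^{iat}\Psi_t.\tag{11}
$$

For rotators this is Galilean invariance. For spins it is Larmor's theorem: $\mathcal S$ commutes with $H_L$ and generates the global rotation.

### 3.1 Exponential decay

We claim that there is $b_0>0$ such that, for $t\ge0$ and $0\le b\le b_0$,

$$
|C_L(t)|\le\frac L2\,e^{-bt+ALb^2}.\tag{12}
$$

For rotators, the mean momentum $a=L^{-1}\sum_jp_j$ is Gaussian with variance $1/(\beta L)$. It is independent of the angles and of the differences $p_j-a$. Averaging over $a$ and using (11) gives $|C_L(t)|\le (L/2)e^{-t^2/(2\beta L)}$, which implies (12).

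For spins, write $h_j=a+h_j'$ with $\sum_jh'_j=0$. The mean field $a$ is Gaussian with variance $\sigma^2/L$ and is independent of $h'$. Let $\Psi'_t$ evolve with the fields $h'$, and let $\langle\cdot\rangle_a$ be the canonical average with the fields $h'+a$. By (11),

$$
2L\,C_L(t)=\mathbb E_{h'}\sqrt{\frac{L}{2\pi\sigma^2}}\int e^{-La^2/(2\sigma^2)+iat}F(a)\,da,\qquad F(a)=\langle\Psi'_t\bar\Psi\rangle_a.\tag{13}
$$

The function $F$ is a ratio of entire functions, and

$$
F(a+ib)=\frac{\langle\Psi'_t\bar\Psi\,e^{-i\beta b\mathcal S}\rangle_a}{\langle e^{-i\beta b\mathcal S}\rangle_a}.
$$

By (10), it is analytic in the strip $|\beta b|\le z_0$, where $|F(a+ib)|\le L^2e^{ALb^2}$. We may thus move the contour in (13) to the line with imaginary part $b$. This multiplies the modulus of the exponential by $e^{-bt+Lb^2/(2\sigma^2)}$ and proves (12).

Now choose $L=\lceil (v+1)t/\kappa\rceil+3$, so that the error in (9) is at most $Ae^{-t}$. Fix $b>0$ so small that the exponent in (12) is at most $-bt/2+A$. Then

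$$
|C(t)|\le Ae^{-t}+A(1+t)e^{-bt/2},
$$

which gives the first part of Theorem 1.

### 3.2 Positivity of the spectrum

Decay alone would still allow $D=0$. To exclude this, we use the shift $\Theta_a$ to compare nearby frequencies.

The function $\hat C$ is nonnegative and bounded, and it is real analytic by exponential decay. It is not identically zero, because $C(0)>0$ (Appendix A.2). Suppose that $\hat C(\omega_0)=0$. This zero must have a finite even order $2n$, with $n\ge1$.

Fix a real, smooth, nonzero function $\chi$ supported in $[-1,1]$. For large $\ell$, take the ring of length $L=\lceil(2v+1)\ell/\kappa\rceil$ and set

$$
Z(\omega)=\frac1{\sqrt{2L\ell}}\int\chi(t/\ell)\,e^{-i\omega t}\,\Psi_t\,dt,\qquad I(\omega)=\mathbb E\langle|Z(\omega)|^2\rangle.
$$

Since $|\Psi_t|\le L$, we have $|Z|\le A\ell$. Using (9) to replace $C_L$ with $C$, we find

$$
I(\omega)=\frac1{2\pi}\int\hat C(\omega+\xi/\ell)\,|\hat\chi(\xi)|^2\,d\xi+O(\ell e^{-\ell}).\tag{14}
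$$

Put $a=\ell^{-1/2}$. Then, for large $\ell$,

$$
I(\omega_0)\le A\ell^{-2n},\qquad I(\omega_0-a)\ge A^{-1}\ell^{-n}.\tag{15}
$$

The first bound follows from $\hat C(\omega)\le A|\omega-\omega_0|^{2n}$, which holds for all $\omega$. For the second, keep only $|\xi|\le1$ in (14), where $\hat C(\omega_0-a+\xi/\ell)\ge A^{-1}a^{2n}$.

On the other hand, the image of the measure $\mathbb E\langle\cdot\rangle$ under $\Theta_a$ has a density $\rho_a$ with respect to the original measure. For rotators and spins, respectively,

$$
\rho_a=e^{\beta a\sum_jp_j-\beta La^2/2},\qquad 
\rho_a=e^{(a\sum_jh_j-La^2/2)/\sigma^2}\,\frac{e^{\beta a\mathcal S}}{\langle e^{\beta a\mathcal S}\rangle}.
$$

Equation (10) and Gaussian integration give $\mathbb E\langle\rho_a^5\rangle\le e^{ALa^2}$, which stays bounded as $\ell\to\infty$. Moreover $Z(\omega_0)\circ\Theta_a=Z(\omega_0-a)$ by (11). Hölder's inequality therefore yields

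$$
I(\omega_0-a)=\mathbb E\langle\rho_a|Z(\omega_0)|^2\rangle\le A\left[\mathbb E\langle|Z(\omega_0)|^{5/2}\rangle\right]^{4/5}\le A\,\ell^{2/5}I(\omega_0)^{4/5}.\tag{16}
$$

Combining (15) and (16) gives $\ell^{(3n-2)/5}\le A$ for all large $\ell$. This is impossible for $n\ge1$, and Theorem 1 is proved. ∎

## 4. From Hamilton's equations to the Langevin equation

Set $\delta=M^{-1/2}$ and $t_N=\mathcal T/\delta$. We write $N^{o(1)}$ for a deterministic bound which grows more slowly than any power of $N$, uniformly in the fields, in $c$ and in $|t|\le t_N$. Since $t_N=o(\log N)$, both $M$ and $e^{At_N}$ are $N^{o(1)}$.

Constants may now depend on $K$, $U$, $\lambda$ and $\mathcal T$. Until the last step we take $K'$ and $K''$ bounded, so that $|\dot Q|\le A\delta$.

The following properties are proved in the Appendix.

- **(a) Stability.** The functions $\psi_{j,t}$, $\{\psi_{j,t},\Psi\}$ and $\{\psi_{j,t},\bar\Psi\}$ are bounded, and Lipschitz for the distance $\max_i|x_i-x_i'|$, with constants $Ae^{v|t|}$. In this distance, the true trajectory $x(t)$ of the bath stays within $A\varepsilon e^{vt}$ of $\phi_tx$, where $x=x(0)$.

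- **(b) Cumulants.** Let $g_j$ be a linear combination of the real and imaginary parts of these functions, summed or integrated over $|t|\le t_N$, with real coefficients of total absolute weight $m$. For fixed $n$, the $n$-th cumulant of $\sum_jg_j$ under $\langle\cdot\rangle$ has modulus at most $m^nN^{1+o(1)}$.

- **(c) Convergence of the correlation.** With $C$ as in Theorem 2, and for almost every sequence of fields in case (i),

$$
\Delta_N=\int_{-t_N}^{t_N}|G_N(t)-C(t)|\,dt\longrightarrow0.\tag{17}
$$

In case (i) we fix such a sequence.

### 4.1 The viscous drift

Let $u(t)=e^{iQ(t)}$. The probe obeys $\dot P=-U'(Q)+\varepsilon\,\mathrm{Im}[\bar u\,\Psi(x(t))]$. Differentiating $\Psi_{t-s}(x(s))$ with respect to $s$ gives the exact identity

$$
\Psi(x(t))=\Psi_t(x)-\frac\varepsilon2\int_0^t\Big[\bar u(s)\{\Psi_{t-s},\Psi\}+u(s)\{\Psi_{t-s},\bar\Psi\}\Big](x(s))\,ds.\tag{18}
$$

We make two replacements in the integral.

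First, we evaluate the brackets at $\phi_sx$ instead of $x(s)$. By (a), the error is at most $\varepsilon^2N^{1+o(1)}$.

Second, we replace each bracket with its canonical average. Since $|u|=1$, the error is bounded by $\varepsilon$ times the time integral of the absolute deviations of the brackets from their averages. This bound does not involve the probe. By invariance of the measure and by (b) with $n=2$, its mean is at most $\varepsilon N^{1/2+o(1)}$.

The first bracket has zero average. For the second, integration by parts in phase space gives Kubo's identity [22], valid for either sign of $\beta$:

$$
\langle\{\Psi_t,\bar\Psi\}\rangle=-\beta\langle\Psi_t\{\bar\Psi,H_N\}\rangle=2\beta N\,\dot G_N(t).
$$

Consequently,

$$
\Psi(x(t))=\Psi_t(x)-\varepsilon\beta N\int_0^t\dot G_N(t-s)\,u(s)\,ds+R(t),\qquad\langle|R(t)|\rangle\le N^{o(1)}.\tag{19}
$$

Next we integrate by parts in time:

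$$
-\int_0^t\dot G_N(t-s)u(s)\,ds=G_N(0)u(t)-G_N(t)u(0)-i\int_0^tG_N(t-s)u(s)\dot Q(s)\,ds.
$$

The first term exerts no force, because $G_N(0)$ is real. In the others we replace $G_N$ with $C$. Since $\delta\varepsilon^2N=\lambda^2$, we obtain

$$
\begin{aligned}
\delta\dot P={}&-\delta U'(Q)+\delta\varepsilon\,\mathrm{Im}(e^{-iQ}\Psi_t)+\beta\lambda^2C(t)\sin[Q(t)-Q(0)]\\
&-\beta\lambda^2\int_0^tC(t-s)\cos[Q(t)-Q(s)]\,\dot Q(s)\,ds+\tilde R(t).
\end{aligned}\tag{20}
$$

As $t_N\sup|\dot Q|\le A$, the remainder satisfies

$$
\Big\langle\int_0^{t_N}|\tilde R|\,dt\Big\rangle\le A\Delta_N+N^{-1/2+o(1)}.
$$

We now integrate (20) up to $t=\tau/\delta$, drop the sine term and replace the cosine with $1$. After exchanging the integrals, the memory term is

$$
-\beta\lambda^2\int_0^{\tau/\delta}ds\,\dot Q(s)\int_0^{\tau/\delta-s}C(t)\,dt.
$$

Extending the inner integral to infinity turns it into $-\beta D\,[X(\tau)-X_0]$. Because $|\dot Q|\le A\delta$, each of these three changes costs at most

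$$
A\int_0^\infty|C(t)|\min(1,\delta t)\,dt,
$$

which tends to zero by Theorem 1.

We have thus shown that $dX/d\tau=K'(Y)$ and

$$
Y(\tau)=Y_0-\int_0^\tau\left[U'(X)+\beta DK'(Y)\right]ds+\lambda\,\mathrm{Im}\int_0^\tau e^{-iX}dB_N+\eta_N(\tau),\tag{21}
$$

where $\langle\sup_{\tau\le\mathcal T}|\eta_N(\tau)|\rangle\to0$ and

$$
B_N(\tau)=\sqrt{\frac\delta N}\int_0^{\tau/\delta}\Psi_t\,dt.\tag{22}
$$

### 4.2 The noise

The process $B_N$ depends only on the isolated bath. It is centered, and $\langle B_N(\tau)B_N(\tau')\rangle=0$. By (17) and the integrability of $C$,

$$
\langle B_N(\tau)\bar B_N(\tau')\rangle=2\delta\int_0^{\tau/\delta}\!dt\int_0^{\tau'/\delta}\!ds\;G_N(t-s)\longrightarrow2\hat C(0)\min(\tau,\tau').
$$

Any fixed real linear combination of the components of $B_N$ at finitely many times has the form $N^{-1/2}\sum_jg_j$, with weight $m\le A\delta^{-1/2}$. By (b), its cumulants of order $n\ge3$ are at most $N^{1-n/2+o(1)}$. The finite-dimensional distributions therefore have Gaussian limits.

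For an increment, the second moment is at most $2|\tau-\tau'|\int_{-t_N}^{t_N}|G_N|$. The fourth cumulants of its components are at most $N^{-1+o(1)}|\tau-\tau'|^4$, again by (b). Hence, for large $N$,

$$
\langle|B_N(\tau)-B_N(\tau')|^4\rangle\le A|\tau-\tau'|^2,
$$

and Kolmogorov's criterion gives tightness. Since $\lambda^2\hat C(0)=2D$, we conclude that, in law and in the uniform topology,

$$
(B_N,\eta_N)\longrightarrow(B,0),\qquad\lambda B=\sqrt{2D}\,(W_1+iW_2),\tag{23}
$$

where $W_1$ and $W_2$ are independent standard Wiener processes.

### 4.3 Passage to the limit

We remove the differential $dB_N$ from (21), in the spirit of Doss and Sussmann [23,24]. Integration by parts gives

$$
\mathrm{Im}\int_0^\tau e^{-iX}dB_N=\mathrm{Im}\left[e^{-iX(\tau)}B_N(\tau)\right]+\int_0^\tau K'(Y)\,\mathrm{Re}\left[e^{-iX}B_N\right]ds.\tag{24}
$$

In the variables $X$ and $Y-\lambda\,\mathrm{Im}[e^{-iX}B_N]-\eta_N$, the system is then an ordinary differential equation. Its right-hand side is Lipschitz in these variables and in the values of $(B_N,\eta_N)$, uniformly when the latter are bounded. By Gronwall's inequality, $(X,Y)$ is a continuous, non-anticipating function of the path $(B_N,\eta_N)$. This function does not depend on $N$ and is defined for all continuous paths.

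By (23), $(X,Y)$ converges in law to the same function of $(B,0)$. The limiting $X$ is adapted and continuously differentiable, so (24) still holds with an Itô integral. The process

$$
W=\int(\cos X\,dW_2-\sin X\,dW_1)
$$

is a continuous martingale with quadratic variation $\tau$, hence a Wiener process. Thus the limit solves (7), whose solution is unique in law.

Finally, let $K$ satisfy only (3). Modify it outside $[-y,y]$ so that $K'$ and $K''$ are bounded. Neither the microscopic nor the limiting trajectory changes before $|Y|$ reaches $y$. By (3) and Itô's formula for $Y^2$, the probability that the limiting process does so before time $\mathcal T$ vanishes as $y\to\infty$. This event is closed, so the same holds for the upper limit of the microscopic probabilities. Letting $y\to\infty$ completes the proof of Theorem 2. ∎

### 4.4 Limits of the derivation

The condition $\sqrt M\ll\log N$ comes from property (a), which allows nearby trajectories of the bath to separate exponentially. We do not claim that it is necessary.

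The probe is attached to the bath by many weak links. The theorem does not apply to a heavy particle inserted in the chain through two strong bonds. For one such model, the simulations of Ref. [12] indeed show a non-Markovian momentum.

Chain (iii) has no Galilean symmetry, and we have not proved Theorem 1 for it at fixed $c$. In particular, the value $c=1$ simulated in Ref. [12] remains open. At fixed $c$, however, (17) follows from (9), so Section 4 yields the LE, with $D\ge0$, under the single hypothesis that $C$ is integrable. The spin chain needs no such hypothesis and no limit in its parameters, at any negative temperature.

## 5. Concluding remarks

We have derived the LE with drift $-\beta DK'$ from Hamiltonian dynamics, using nonlinear baths whose internal interaction has arbitrary strength. The coefficient $D$ is a convergent and strictly positive Green–Kubo integral. The sign of the temperature enters the drift through Kubo's identity and requires no separate argument.

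The proof does not decide whether the chains are ergodic. It uses the decay of one observable, the force on the probe, which follows from a continuous symmetry and the finite speed of propagation. The one-dimensional geometry matters: in dimension $d$ the relevant region contains of order $t^d$ sites, and the phase variance $t^{2-d}$ grows only for $d=1$.

## Appendix. Details on the auxiliary estimates

Below, $v$ is increased and $\kappa\le1$ is decreased a finite number of times.

### A.1 Propagation of perturbations

The following bounds are of Lieb–Robinson type [25,26]. Regard $x_j$ as a vector in $\mathbb R^3$, or lift it to $\mathbb R^2$. The equations of the isolated bath have the form

$$
\dot x_j=\mathbf a_j(x_j)+\mathbf b(x_{j-1},x_j,x_{j+1}),
$$

where $\mathbf a_j=h_j\hat{\mathbf z}\times\mathbf S_j$ for spins and $\mathbf a_j=(\tilde K'(p_j),0)$ for rotators.

In all cases the symmetric part of the Jacobian of $\mathbf a_j$, and the second derivatives of $\mathbf a_j$, are bounded by $1$. The functions $\mathbf b$, $\psi_j$ and $\{x_j,\psi_j\}$ are bounded together with their first two derivatives (on the unit balls, for spins). In particular, the fields drop out of the estimates.

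Take $t\ge0$; negative times are treated in the same way. The distances $d_i=|x_i-x_i'|$ between two trajectories satisfy

$$
\dot d_i\le A(d_{i-1}+d_i+d_{i+1})+s_i.\tag{A1}
$$

The source $s_i$ depends on the comparison:

- For two trajectories of the isolated ring, $s_i=0$.
- If one of them is coupled to the probe, $s_i=A\varepsilon$.
- If one of them belongs to the open chain $[j-r,j+r]$, we keep only the sites of this arc. Then $s_i=A$ at its two ends and $s_i=0$ elsewhere.

Apply Gronwall's inequality to $\max_id_i$ in the first two cases, and to $\sum_ie^{-|i-j|}d_i$ in the third. For $f_j=\psi_{j,t}$ this gives property (a), and also

$$
|f_j-f_j^r|\le Ae^{v|t|-r},\tag{A2}
$$

where $f_j^r$ is computed with the dynamics of the open chain $[j-r,j+r]$.

For the brackets, note that $\{\psi_{j,t},\Psi\}=\nabla\psi(x_j(t))\cdot y_j(t)$, where $y$ solves the linearized equations with $y_i(0)=\{x_i,\psi_i\}$. Hence $\max_i|y_i|\le Ae^{At}$. The differences $|y_i-y_i'|$ obey (A1) with the source $Ae^{At}(d_{i-1}+d_i+d_{i+1}+s_i)$. A second application of Gronwall's inequality proves (a) and (A2) for this bracket, and likewise for the one with $\bar\Psi$.

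### A.2 Static correlations and cumulants

The canonical measure is proportional to $\prod_jw(x_j,x_{j+1})\,\nu_j(dx_j)$. Here $\nu_j\propto e^{-\beta\tilde K_j}dx_j$ is a probability measure, and $w\propto e^{-\beta\tilde V}$ is normalized so that $1\le w\le\Lambda$.

Let $F$ depend only on the sites of an arc $\Gamma$. Let $\Gamma^r$ be this arc enlarged by $r$ sites on each side, and suppose that it is not the whole ring. Then

$$
\left|\langle F\mid x_i,\ i\notin\Gamma^r\rangle-\langle F\rangle_{\Gamma^r}\right|\le Ae^{-\kappa r}\sup|F|,\tag{A3}
$$

where $\langle\cdot\rangle_{\Gamma^r}$ is the canonical average of the open chain.

To prove this, fix the right boundary condition, which may be free. Read from left to right, the variables in $\Gamma^r$ form a Markov chain. Its kernels are proportional to $w(x,y)\,z_i(y)\,\nu_i(dy)$, with positive functions $z_i$. Each kernel dominates $\Lambda^{-1}$ times a probability measure independent of $x$. The left boundary condition affects only the initial law, so changing it alters the average of $F$ by at most $2(1-\Lambda^{-1})^r\sup|F|$. Exchanging left and right gives (A3).

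**Proof of (b).** By homogeneity take $m=1$, and choose $r=\lceil\log^2N\rceil$. By (A2), replacing $g_j$ with $g_j^r$ changes the cumulant by less than any power of $1/N$.

Expand the cumulant as a sum over $(j_1,\dots,j_n)$, and link two indices if their distance is at most $3r$. There are $O(Nr^{n-1})$ connected configurations, and each contributes $N^{o(1)}$. In a disconnected configuration, one component occupies an arc at distance greater than $3r$ from the other indices. By (A3), all mixed moments factorize between the two groups up to $N^{o(1)}e^{-\kappa r}$. A joint cumulant vanishes under exact factorization, so these configurations contribute at most $N^{n+o(1)}e^{-\kappa r}$ in total. This proves (b).

**Proof that $C(0)>0$.** On a ring of even length, condition on the even sites. The odd variables become independent, each with density at least $\Lambda^{-2}$ with respect to $\nu_j$. Since $\int\psi\,d\nu_j=0$, the conditional variance of $\psi_j$ is at least $\Lambda^{-2}\int|\psi|^2d\nu_j$. Therefore

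$$
C(0)\ge\frac1{4\Lambda^2}\,\mathbb E\int|\psi|^2d\nu_1>0.
$$

### A.3 Finite size effects

Let $d$ be the distance between the sites $j$ and $l$. Using $\langle\psi_l\rangle=0$, and (A2)–(A3) with $r=\lfloor d/3\rfloor$, we get $|\langle\psi_{j,t}\bar\psi_l\rangle|\le Ae^{v|t|-\kappa d}$.

Now, for any $r\ge1$ with $4r+1<N$, define

$$
\gamma_j^r(t)=\frac12\sum_{|l-j|\le r}\langle\psi^r_{j,t}\,\bar\psi_l\rangle_{[j-2r,\,j+2r]}.
$$

The preceding bound controls the terms of $G_N$ with $d>r$. Applying (A2)–(A3) to the others gives

$$
\Big|G_N(t)-\frac1N\sum_j\gamma_j^r(t)\Big|\le Ae^{v|t|-\kappa r}.\tag{A4}
$$

The mean $\mathbb E\gamma_j^r$ depends neither on $j$ nor on $N$. Thus $C_N(t)$ is a Cauchy sequence, and the choice $r=\lfloor N/6\rfloor$ proves (9). Rings with $N<6$ are absorbed in the constant.

**Proof of (c) for chains (i) and (ii).** For chain (ii), $G_N=C_N$ and (9) suffices.

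For chain (i), take $r=\lceil\log^2N\rceil$. The variable $\gamma_j^r$ is bounded by $2r$ and depends only on the fields within distance $2r$ of $j$. In the fourth moment of $\sum_j(\gamma^r_j-\mathbb E\gamma^r_j)$, only $O(N^2r^2)$ terms can therefore be nonzero. Together with (A4), this gives

$$
\mathbb E\left(\int_{-\log N}^{\log N}|G_N-C|\,dt\right)^4\le N^{-2+o(1)}.
$$

The right-hand side is summable in $N$, so the integral tends to zero almost surely.

**Proof of (c) for chain (iii).** The canonical shift $p_j\to p_j+\pi c$ turns $H_N$ into a constant minus the Hamiltonian with coupling $-k$. It therefore maps $(\beta,k,t)$ to $(-\beta,-k,-t)$. As correlations are even in time, it is enough to treat $\beta>0$.

Denote the correlations of chain (iii) by $C_L^{(c)}$, and those of chain (ii) by $C_L$. For $|p|\le\pi c$,

$$
\frac{2p^2}{\pi^2}\le\tilde K(p)\le\frac{p^2}2,\qquad \frac{p^2}2-\tilde K(p)\le\frac{p^4}{24c^2}.
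$$

On a ring of length $L$, the two canonical measures thus differ by at most $ALc^{-2}$ in total variation.

To compare the flows, start both from the same data, with Gaussian momenta. We have $|\tilde K'(p)-p|\le|p|^3/(6c^2)$ for all real $p$, and $|p_j(t)|\le|p_j(0)|+A|t|$. Hence (A1) holds with the source $c^{-2}\max_j(|p_j(0)|+A|t|)^3$, whose mean is at most $AL(1+|t|)^3c^{-2}$. It follows that

$$
|C_L^{(c)}(t)-C_L(t)|\le AL^2c^{-2}e^{A|t|}.
$$

Choose $L=\lceil\log c\rceil+3$ and use (9), which is uniform in $c$. This gives

$$
|C_N^{(c)}(t)-C(t)|\le Ae^{A|t|}\left(e^{-\kappa N}+c^{-\kappa}\right).
$$

The integral of the right-hand side over $|t|\le t_N$ tends to zero, because $t_N$ is both $o(\log c)$ and $o(\log N)$.

### A.4 Complex fields

The absence of zeros near the real axis is a classical feature of one-dimensional systems [27]. We need uniformity in the fields, and give a direct proof by contraction of complex cones (see [28] for the general method).

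Let $f$ be bounded and nowhere zero, with values in a sector of opening $\alpha\le\pi/2$. For any probability measure $\nu$, write

$$
\int w(x,y)f(y)\,\nu(dy)=f_0+f_1(x),\qquad f_0=\int f\,d\nu.
$$

Since $1\le w\le\Lambda$, both terms lie in the sector. Moreover $|f_0|\ge\frac12\int|f|\,d\nu$, so $|f_1|\le2\Lambda|f_0|$.

For $0\le\varrho\le2\Lambda$ and $|\varphi|\le\pi/2$,

$$
0\le\frac{d}{d\varphi}\arg(1+\varrho e^{i\varphi})=1-\frac{1+\varrho\cos\varphi}{|1+\varrho e^{i\varphi}|^2}\le1-\zeta,\qquad\zeta=(1+2\Lambda)^{-2}.
$$

Thus $f_0+f_1$ is nowhere zero and takes values in a sector of opening $(1-\zeta)\alpha$. Multiplication by $e^{i\theta S^z}$ widens a sector by at most $2|\theta|$. Consequently, for $|\theta|\le\theta_0=\zeta\pi/16$, the transfer step

$$
f\longmapsto\int w(\cdot,y)\,e^{i\theta S^z(y)}f(y)\,\nu(dy)
$$

preserves the class of nonvanishing functions with values in some sector of opening $\pi/8$.

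Cut the ring at site $L$, assign values $x$ and $x'$ to its two copies, and integrate over the other spins with the factors $e^{i\theta S_j^z}$. The result $\mathcal Z(x,x')$ belongs to the above class in each variable separately. For any fixed $x_*$, the argument of $e^{i\theta S^z(x)}\mathcal Z(x,x)/\mathcal Z(x_*,x_*)$ then has modulus at most $\pi/4+\theta_0<\pi/2$. Integrating over $x$ shows that $\langle e^{i\theta\mathcal S}\rangle\ne0$.

A real part of $z$ can be absorbed in the measures $\nu_j$, which were arbitrary. Hence $\log\langle e^{z\mathcal S}\rangle$ is analytic for $|z|\le\theta_0$. It vanishes at the origin, and its real part is at most $\theta_0L$. By Carathéodory's inequality, its $n$-th Taylor coefficient has modulus at most $2L\theta_0^{1-n}$. Summing over $n\ge2$ proves (10), with $z_0=\theta_0/2$.
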